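\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\textbf{Trapped modes at junctions of open periodic waveguides in the plane}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Helmholtz equation for a planar junction of finitely many semi-infinite open periodic waveguides. Scattering theory for open periodic waveguides is usually developed under the assumption that no trapped mode exists. We show that this assumption can fail at a junction, and we find exactly the geometries in which it can fail. Suppose that all angles between neighbouring arms are less than $\pi$. Then, at every large wave number $k$, any smooth dielectric junction acquires an exponentially decaying trapped mode after a change of its index that has size $O(1/k)$ and is periodic along the arms. If one angle is at least $\pi$, then no choice of periodic arms and no local perturbation produces a trapped mode.
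\end{abstract}

\section{Introduction}
Let $k>0$ be the wave number. Let $\omega_1,\dots,\omega_m$ be distinct unit vectors in $\R^2$, numbered counterclockwise with indices modulo $m$, and let $\Theta_j\in(0,2\pi]$ be the angle from $\omega_j$ to $\omega_{j+1}$. We write $x^\perp=(-x_2,x_1)$, fix numbers $h_j^-<h_j^+$, and set
\[
W_j(R):=\{x\in\R^2:\ x\cdot\omega_j>R,\ h_j^-<x\cdot\omega_j^\perp<h_j^+\}.
\]
A \emph{junction} is a connected open set $D$ with $C^\infty$ boundary which agrees with $W_1(0)\cup\dots\cup W_m(0)$ outside a bounded set. We call these half strips the \emph{arms}. A property holds \emph{far out} on the $j$-th arm if it holds in $W_j(R)$ for some $R$. Let $n\in L^\infty(\R^2)$ be real with $\inf n>0$, and assume that for some $L_1,\dots,L_m>0$
\begin{equation}\label{1.1}
n=1\ \text{ outside }D,\qquad n(x+L_j\omega_j)=n(x)\ \text{ far out on the $j$-th arm}.
\end{equation}
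Nothing is required in the bounded part of $D$, so local perturbations are included. We consider the problem
\begin{equation}\label{1.2}
\Delta u+k^2nu=0\ \text{ in }\R^2,\qquad u\in H^1(\R^2).
\end{equation}
A nonzero solution is called a \emph{trapped mode}. It makes $k^2$ an eigenvalue of $-n^{-1}\Delta$ embedded in the essential spectrum $[0,\infty)$.

Well-posedness of the scattering problem depends on the absence of trapped modes. Kirsch and Lechleiter \cite{KL} derived a radiation condition for an open periodic waveguide. For its local perturbations, Furuya \cite{Fu} in the half plane and Kirsch \cite{Ki} in the whole plane proved unique solvability, assuming that no trapped mode exists. Junctions of two periodic guides are treated in \cite{AGH,Ki2}.

For guides that are invariant along their axes, trapped modes have been excluded for local perturbations \cite{We,Ha}, for straight junctions \cite{BGH}, and for junctions with angles at least $\pi/2$ \cite{ABFH}. Uniqueness theorems for general networks of such guides are given in \cite{EM,EMQV}. There is also no trapped mode if $n=1$ in a cone of opening greater than $\pi$ \cite{BFHT}. These results suggest that open waveguides, unlike closed ones, cannot trap a wave. The known bound states in the continuum of gratings \cite{BS} do not contradict this, because they are quasi-periodic and have infinite energy.

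Our main result is that junctions of open periodic waveguides do trap waves.

\begin{thm}\label{T1}
Let $D$ be a junction with $\Theta_j<\pi$ for all $j$. Let $n_0\in C^\infty(\overline D)$ satisfy $n_0>1$ on $\overline D$ and depend only on $x\cdot\omega_j^\perp$ far out on the $j$-th arm. For every $\gamma>0$ there are constants $k_0,C,R$ with the following property. For every $k\ge k_0$ there exist a real $p\in C^\infty(\overline D)$ and periods $L_j\in[1,C]$ with
\[
|p|\le C/k\ \text{ in }D,\qquad p(x+L_j\omega_j)=p(x)\ \text{ in }W_j(R),
\]
such that for the index $n=n_0+p$ in $D$, $n=1$ outside $D$, the problem \eqref{1.2} has a real solution with
\[
\|u\|_{L^2(\R^2)}=1,\qquad |u(x)|\le Ce^{-\gamma|x|}.
\]
\end{thm}

The shape $D$ and the profile $n_0$ are prescribed, while $p$ and the periods depend on $k$. For example, a smooth step-index Y-junction with three angles $2\pi/3$ has no trapped mode by \cite{ABFH}. At every high frequency, a weak grating written into it creates one. The condition on the angles is sharp.

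\begin{thm}\label{T2}
If $\Theta_j\ge\pi$ for some $j$, then \eqref{1.2} has only the zero solution, for every $k>0$ and every $n$ satisfying \eqref{1.1}.
\end{thm}

For $\Theta_j>\pi$ this follows from \cite{BFHT}. The remaining case $\Theta_j=\pi$ includes T-junctions. The two theorems give a complete classification.

\begin{cor}\label{C3}
Let $k>0$, $\varepsilon>0$ and $\omega_1,\dots,\omega_m$ be given. The following are equivalent.
\begin{description}
\item[(i)] No closed half plane bounded by a line through $0$ contains all the $\omega_j$.
\item[(ii)] For some junction with these directions and some $n$ satisfying \eqref{1.1}, there is a trapped mode at the wave number $k$.
\item[(iii)] Statement {\rm(ii)} holds with $1\le n\le1+\varepsilon$.
\end{description}
\end{cor}

The mechanism is as follows. In each free sector the mode is a single inhomogeneous plane wave, which decays outward and oscillates from one arm to the next. Each arm is a grating that turns this wave entirely into the wave of the next sector, so nothing is radiated. We first join these waves approximately by geometrical optics. We then remove the error by a local correction, which changes the index very little and preserves periodicity.

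The idea of prescribing an eigenfunction and reading off the coefficient goes back to von Neumann and Wigner \cite{NW}. It is used in \cite{IJ} for decaying, non-periodic potentials. Gluing explicit solutions so that the equation holds exactly near the zeros is familiar from Meshkov's example \cite{Me}. The proof of Theorem \ref{T2} uses analyticity in the Fourier variable as in \cite{We,BFHT}, and a large imaginary quasi-momentum as in \cite{Th}.

Section 2 proves Theorem \ref{T2}. Sections 3--5, which are independent of it, prove Theorem \ref{T1}: we choose the waves in the free sectors in Section 3, build an approximate solution in Section 4, and make it exact in Section 5. Section 6 gives an example in the half plane setting of \cite{Fu}, where one side branch suffices to trap a wave.

\section{Uniqueness}
This section proves the following lemma, in which only one arm has to be periodic.

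\begin{lem}\label{L21}
Let $h>1$, $\psi\in(0,\pi/2)$ and
\[
\Sigma^\pm:=\{x:\ x_1>0,\ h<\pm x_2<h+x_1\tan\psi\}.
\]
Assume that $n\in L^\infty(\R^2)$ satisfies
\begin{description}
\item[(i)] $n=1$ for $x_2>h-1$ and in $\Sigma^-$,
\item[(ii)] $n(x_1+2\pi,x_2)=n(x_1,x_2)$ for $x_1>0$, $|x_2|<h$.
\end{description}
Then every solution of \eqref{1.2} vanishes.
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
After a rotation and a dilation we have $\omega_j=(1,0)$ and $L_j=2\pi$. Since $\Theta_j\ge\pi$, no direction points into the open upper half plane. Hence $D\subset\{x_2<h-1\}$ for large $h$, and we may assume that the $j$-th arm lies in $\{|x_2|<h\}$. Take $\psi$ smaller than the angle between $\omega_j$ and every other direction, and move the origin far to the right. Then Lemma \ref{L21} applies.
\end{proof}

We say that a function on an interval $J\subset\R$, scalar or with values in a Hilbert space, \emph{extends upward} if it is almost everywhere the nontangential limit of a function meromorphic in a rectangle $J+i(0,\epsilon)$. We use two classical facts.
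\begin{description}
\item[(F1)] The Laplace transform of $g\in L^2(0,\infty)$ is holomorphic for $\re\lambda>0$ and bounded there by $\|g\|(2\re\lambda)^{-1/2}$. Almost everywhere on the imaginary axis it has nontangential limits, given by the Fourier transform of $g$.
\item[(F2)] A scalar function which extends upward from $J$ and vanishes on a set of positive measure vanishes almost everywhere on $J$. This is Privalov's uniqueness theorem \cite{CL}, transferred to a rectangle by a conformal map.
\end{description}

\begin{proof}[\bf Proof of Lemma \ref{L21}]
A solution $u$ belongs to $H^2(\R^2)$. We write $\hat u(\xi,t)=\int u(x_1,t)e^{-i\xi x_1}dx_1$. For almost every $\xi$, the function $\hat u(\xi,\cdot)$ is a square integrable solution of $\hat u''+(k^2-\xi^2)\hat u=0$ on $(h-1,\infty)$. Therefore
\begin{equation}\label{2.1}
\hat u(\xi,t)=0\quad\text{for }|\xi|<k,\ t>h-1.
\end{equation}
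Let $\chi(x_1)$ be smooth, with $\chi=0$ for $x_1\le0$ and $\chi=1$ for $x_1\ge1$. Put $w=\chi u$ and $z=(1-\chi)u$. Then
\[
\Delta w+k^2nw=f:=2\chi'\partial_1u+\chi''u.
\]
By (F1), the Fourier transform of an $L^2$ function vanishing for $x_1>1$ extends upward. This applies to $z$ and to its traces on $x_2=h$. We will show that $\hat w$ also extends upward near every real point.

Fix $\alpha_0\in\R$. For small $\epsilon\in(0,k)$ set
\[
J=(\alpha_0-\epsilon,\alpha_0+\epsilon),\qquad Q=J+i(0,\epsilon),\qquad P=\{l\in\Z:|\alpha_0+l|<k\},
\]
and put $\xi_l=\alpha+l$, $\mu_l=(\xi_l^2-k^2)^{1/2}$. We take $\epsilon$ so small that $|\xi_l|\ne k$ for all $l\in\Z$ and $\alpha\in\overline J\setminus\{\alpha_0\}$. For $l\notin P$ we choose $\re\mu_l>0$ when $\im\alpha>0$, and we take limits from above when $\alpha$ is real. For $l\in P$ our formulas will be even in $\mu_l$.

\medskip\noindent{\bf Step 1} (Boundary data). For $l\in P$, \eqref{2.1} gives $\hat w(\xi_l,h)=-\hat z(\xi_l,h)$ on $J$, and likewise for $\partial_t\hat w$. So these Cauchy data extend upward. For $l\notin P$ we consider instead
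\[
A_l^\pm(\alpha):=(\pm\partial_t+\mu_l)\hat w(\xi_l,\pm h).
\]
Let $\Lambda$ be the oblique side of $\Sigma^+$, with outer normal $\nu$ and arclength $s$, and let $e(x)=\exp(-i\xi_lx_1-\mu_l(x_2-h))$. We claim that for almost every $\alpha\in J$
\begin{equation}\label{2.2}
A_l^+=\int_\Lambda(e\,\partial_\nu w-w\,\partial_\nu e)\,ds-\int_{\Sigma^+}ef\,dx.
\end{equation}
The last integral extends over a bounded set. On $\Lambda$ we have $e=e^{-\lambda_ls}$ with $\lambda_l=i\xi_l\cos\psi+\mu_l\sin\psi$. Thus the first integral is a combination of the Laplace transforms at $\lambda_l$ of $w,\partial_\nu w\in L^2(\Lambda)$. For real $\xi_l$ with $|\xi_l|<k$, the number $\lambda_l$ is imaginary. In this case $|\mu_l|$ is small, so $d\lambda_l/d\alpha\ne0$, and the integral converges locally in $L^2$ as a function of $\alpha$.

To prove \eqref{2.2}, let $\varphi$ be a test function supported in one component of $J\setminus\{\alpha_0\}$, and put $\Phi=\int\varphi(\alpha)e\,d\alpha$. Then $\Delta\Phi+k^2\Phi=0$. In $\Sigma^+$, the quantity $|\Phi|+|\nabla\Phi|$ is $O(|x|^{-1/2})$ by stationary phase if $|\xi_l|<k$, and it is $O(e^{-cx_2})$ if $|\xi_l|>k$. In both cases it is bounded in $L^2$ on the arcs $\Sigma^+\cap\{|x-(0,h)|=r\}$. The $L^2$ norms of $w$ and $\nabla w$ on these arcs tend to zero along a sequence $r\to\infty$. Green's formula for $w$ and $\Phi$ in the truncated sectors now gives \eqref{2.2} tested against $\varphi$.

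For $\alpha\in Q$ and $l\notin P$ we have $\re\mu_l\,\im\mu_l=\re\xi_l\,\im\xi_l$, and $|\im\mu_l|\le C\sqrt\epsilon\,|\re\xi_l|$ uniformly in $l$. Hence, for small $\epsilon$,
\[
\re\lambda_l=\re\mu_l\Bigl(\sin\psi-\cos\psi\,\frac{\im\mu_l}{\re\xi_l}\Bigr)\ge\frac{\sin\psi}{2}\,\re\mu_l>0.
\]
By (F1), the right side of \eqref{2.2} is holomorphic in $Q$ and has the nontangential limit $A_l^+$ almost everywhere on $J$. For large $|l|$ it is continuous on $\overline Q$ and is $O(|l|^{1/2})$. The same holds for $A_l^-$, by the same argument in $\Sigma^-$.

\medskip\noindent{\bf Step 2} (The equation in the periodic strip). Let $\mathcal H=\ell^2(\Z;L^2(-h,h))$ and
\[
U(\alpha)=(\hat w(\xi_l,\cdot))_{l\in\Z},\qquad F(\alpha)=(\hat f(\xi_l,\cdot))_{l\in\Z}.
\]
Fourier series identify $\mathcal H$ with $L^2((0,2\pi)\times(-h,h))$, and then $U$ and $F$ are the Floquet--Bloch transforms of $w$ and $f$. The function $F$ is entire. By (ii), multiplication of $w$ by $k^2(n-1)$ becomes a bounded operator $V$ on $\mathcal H$ which does not depend on $\alpha$. For almost every $\alpha\in J$ we have
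\[
U_l''-\mu_l^2U_l=(F-VU)_l\quad\text{on }(-h,h).
\]
Solving these equations gives $U=B+G(F-VU)$, where $G=\operatorname{diag}(G_l)$. For $l\in P$ we use the Cauchy data at $t=h$:
\[
B_l=U_l(h)\cosh\mu_l(t-h)+U_l'(h)\frac{\sinh\mu_l(t-h)}{\mu_l},\qquad
G_lg=\int_h^t\frac{\sinh\mu_l(t-s)}{\mu_l}g(s)\,ds.
\]
For $l\notin P$ we use $A_l^\pm$:
\[
B_l=\frac{A_l^+e^{-\mu_l(h-t)}+A_l^-e^{-\mu_l(h+t)}}{2\mu_l},\qquad
G_lg=-\int_{-h}^h\frac{e^{-\mu_l|t-s|}}{2\mu_l}g(s)\,ds.
\]
By Step 1 each $B_l$ extends upward. For large $|l|$ the extension is continuous on $\overline Q$, with $L^2$ norm $O(1/|l|)$. Hence $B$ extends upward as an $\mathcal H$-valued function.

Each $G_l$ is compact and $\|G_l\|=O(1/|l|)$. So $G(\alpha)$ is a holomorphic family of compact operators on a connected open set containing $J+i(0,\infty)$ and $J\setminus\{\alpha_0\}$. As $\im\alpha\to\infty$ we have $|\mu_l|\ge\im\alpha$ for all $l$, while $\re\mu_l$ stays bounded for $l\in P$. Thus $\|G(\alpha)\|\to0$. By the analytic Fredholm theorem, $(I+GV)^{-1}$ is meromorphic on that open set. Consequently
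\[
U=(I+GV)^{-1}(B+GF)
\]
extends upward from $J$.

\medskip\noindent{\bf Step 3} (Conclusion). For $g\in L^2(h-1,h)$ put $\Psi(\xi)=\int_{h-1}^h\hat u(\xi,t)g(t)\,dt$. We have $\hat u=U_0+\hat z$, so $\Psi$ extends upward near every real point. By (F2), the open set of points near which $\Psi=0$ almost everywhere is also closed. It contains $(-k,k)$ by \eqref{2.1}, so it is all of $\R$. As $g$ is arbitrary, $u=0$ for $h-1<x_2<h$. Unique continuation gives $u=0$ in $\R^2$.
\end{proof}

\section{Waves in the free sectors}
In Sections 3--5 we assume that $\Theta_j<\pi$ for all $j$, and we fix $\gamma>0$. All constants are independent of $k$, including the radius $R$ implicit in ``far out''. For $\eta\in\R^2\setminus\{0\}$ put
\[
\zeta(\eta):=\sqrt{k^2+|\eta|^2}\;\eta^\perp/|\eta|.
\]
Then $e^{-\eta\cdot x}\cos(\zeta(\eta)\cdot x)$ solves $\Delta u+k^2u=0$. We need one such wave for each sector, chosen so that the two waves beside an arm have the same Floquet multiplier along it.

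\begin{lem}\label{L31}
For all large $k$ there are $\eta_1,\dots,\eta_m\in\R^2$ with $|\eta_j|\le C$ and $L_1,\dots,L_m\in[1,C]$ such that, with $\zeta_j=\zeta(\eta_j)$,
\begin{gather}
\gamma_j:=\eta_{j-1}\cdot\omega_j=\eta_j\cdot\omega_j\ge\gamma,\label{3.1}\\
L_j\,\zeta_{j-1}\cdot\omega_j\in2\pi\Z,\qquad L_j\,\zeta_j\cdot\omega_j\in2\pi\Z.\label{3.2}
\end{gather}
\end{lem}

For the symmetric Y-junction one can simply take vectors $\eta_j$ of equal length along the bisectors. In general we need a Diophantine argument. Note that if $\eta\cdot\omega\ge\gamma$ and $\eta\cdot\omega'\ge\gamma$ for unit vectors $\omega,\omega'$, then
\begin{equation}\label{3.3}
\eta\cdot x\ge\gamma|x|\quad\text{for }x=a\omega+b\omega',\ a,b\ge0.
\end{equation}

\begin{proof}[\bf Proof of Lemma \ref{L31}]
{\bf Step 1} (A two-parameter family). Choose a minimal subfamily $\omega_1',\dots,\omega'_{m'}$ of the directions whose consecutive angles are all less than $\pi$. Then $m'\ge3$. If $m'\ge4$, minimality implies that any two consecutive angles have sum at least $\pi$. Adding these inequalities gives $4\pi\ge m'\pi$. So either $m'=3$, or $m'=4$ with $\omega_3'=-\omega_1'$ and $\omega_4'=-\omega_2'$.

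We define vectors $y_i(t)$, affine in $t$, such that $y_{i-1}\cdot\omega_i'=y_i\cdot\omega_i'=:g_i(t)$.

If $m'=3$, take a triangle with outer normals $\omega_i'$, and let $z_i$ be the vertex common to the sides $i$ and $i+1$. Put the origin at the midpoint of side $2$ and set $y_i=z_i+t\omega_2'$. Then $|y_1|=|y_2|=:A$. With $B:=|y_3|$, the difference $A^2-B^2$ is a nonconstant affine function of $t$.

If $m'=4$, determine the $y_i$ by $g_1=g_3=1$ and $g_2=g_4=t$. Then $y_3=-y_1$ and $y_4=-y_2$. With $A:=|y_1|$, $B:=|y_2|$ and $\cos\Theta=\omega_1'\cdot\omega_2'$,
\[
A^2=\frac{1+t^2-2t\cos\Theta}{\sin^2\Theta},\qquad B^2=\frac{1+t^2+2t\cos\Theta}{\sin^2\Theta}.
\]

In both cases there are a compact interval $T$ and $\delta_0>0$ such that $\delta_0g_i\ge\gamma$ on $T$ for all $i$. Let $t\in T$ and $\delta\ge\delta_0$. In every sector between $\omega_i'$ and $\omega_{i+1}'$ we take $\eta_j=\delta y_i(t)$. Then \eqref{3.1} holds for all arms, by \eqref{3.3}. The functions $y_i(t)^\perp\cdot\omega_j$ are affine. After shrinking $T$, each of them vanishes identically or has no zero on $T$. Each of the numbers $\zeta_{j-1}\cdot\omega_j$, $\zeta_j\cdot\omega_j$ is then zero or has modulus at least $ck$.

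If $|\eta_{j-1}|=|\eta_j|$, these two numbers have the same modulus, and \eqref{3.2} holds with some $L_j\in[1,2]$. This finishes the proof if $m'=4$ and $\Theta=\pi/2$.

\medskip\noindent{\bf Step 2} (The remaining arms). Suppose that the direction $\omega_i'$ separates a sector with $|\eta|=\delta A$ from one with $|\eta|=\delta B$. The quotient of the two values of $|\zeta\cdot\omega_i'|$ is $r_i(t)H(t,\sigma)$, where $\sigma=\delta^2/k^2$ and
\[
r_i^2=\frac{B^2(A^2-g_i^2)}{A^2(B^2-g_i^2)}=1+\frac{g_i^2(A^2-B^2)}{A^2(B^2-g_i^2)},\qquad H^2=\frac{1+\sigma A^2}{1+\sigma B^2}.
\]
Only two functions $r_i$ occur, namely $r_1,r_3$ for $m'=3$ and $r_1,r_2$ for $m'=4$. Call them $r$ and $\tilde r$. It suffices to find $t\in T$ and $\delta\in[\delta_0,C]$ such that
\begin{equation}\label{3.4}
rH\ \text{ and }\ \tilde rH\ \text{ are fractions with denominators at most }k.
\end{equation}
Indeed, if the quotient is $a/b$ with $b\le k$, let $\kappa\ge ck$ be the value of $|\zeta\cdot\omega_i'|$ on the $B$ side. Then \eqref{3.2} holds with the period $2\pi b/\kappa\le C$, and hence with a multiple of it in $[1,C+1]$.

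For the indices in question, $A^2-g_i^2$ and $B^2-g_i^2$ are polynomials in $t$ of degree exactly two, while $A^2-B^2$ has degree one. Thus $r^2$ and $\tilde r^2$ are nonconstant rational functions which tend to $1$ as $t\to\infty$. In particular their quotient is either identically $1$ or nonconstant. After shrinking $T$ we may assume that $A\neq B$, that $r,\tilde r$ are smooth and positive with nonvanishing derivatives, and that either $r\equiv\tilde r$ or $(r/\tilde r)'\ne0$ on $T$.

If $r\equiv\tilde r$, take $\delta=\delta_0$ and fix a rational number in the interior of $r(T)$. Since $H\to1$ uniformly as $k\to\infty$, the function $rH$ takes this value on $T$ for large $k$. This gives \eqref{3.4}.

In the other case consider the map $X(t,\sigma)=(rH,\tilde rH)$. Its Jacobian at $\sigma=0$ is $(r'\tilde r-r\tilde r')(A^2-B^2)/2\ne0$. By the inverse function theorem there are an interval $T'\subset T$ and $K>0$ with the following property. For $t\in T'$ and small $\sigma$ and $\varepsilon$, every point within $\varepsilon$ of $X(t,\sigma)$ in the maximum norm equals $X(t_1,\sigma_1)$ with $t_1\in T$ and $|\sigma_1-\sigma|\le K\varepsilon$. We apply this with
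\[
\varepsilon=M/k^2,\qquad\sigma=(\delta_0^2+KM)/k^2,
\]
where $M$ is a large constant. Then $k^2\sigma_1\in[\delta_0^2,\delta_0^2+2KM]$. It remains to find $t\in T'$ for which both coordinates of $X(t,\sigma)$ lie within $M/k^2$ of fractions with denominators at most $k$.

By Dirichlet's theorem, every real $x$ satisfies $|x-a/b|<1/(bk)$ for some integers $a$ and $1\le b\le k$. This is good enough if $b\ge k/M$. In a fixed bounded interval, the set of $x$ having such an approximation with $b<k/M$ has measure at most
\[
\sum_{b<k/M}Cb\cdot\frac{2}{bk}\le\frac{2C}{M}.
\]
For large $k$, both coordinates of $X(\cdot,\sigma)$ are monotone, with derivatives bounded away from zero independently of $M$. So the unsuitable $t$ form a set of measure $O(1/M)$. This set does not cover $T'$ if $M$ is large.
\end{proof}

Since $D$ is connected, the $m$ sectors between the arms lie in different components $\Omega_1,\dots,\Omega_m$ of $\R^2\setminus\overline D$, where $\Omega_j$ lies between the arms $j$ and $j+1$. We define the exterior field by
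\begin{equation}\label{3.5}
u^e(x):=e^{-\eta_j\cdot x}\cos(\zeta_j\cdot x)\quad\text{in }\overline{\Omega_j}.
\end{equation}
In bounded components of $\R^2\setminus\overline D$, if there are any, we use the formula with $j=1$. By \eqref{3.3} we have $|u^e|\le Ce^{-\gamma|x|}$.

\section{An approximate solution}
In this section we continue $u^e$ into $D$ up to a small error. Put
\[
\nabla_k:=k^{-1}\nabla,\qquad \cL:=k^{-2}\Delta+n_0.
\]
For a positive function $g$, we write $f=\cO(g)$ if $k^{-|\alpha|}|\partial^\alpha f|\le C_\alpha g$ on $\overline D$ for \emph{every} multi-index $\alpha$. Using fixed cut-off functions, choose $\phi\in C^\infty(\overline D)$ equal to $\gamma_j\,x\cdot\omega_j$ far out on the $j$-th arm, such that $\phi$ is locally bounded and its derivatives are bounded, uniformly in $k$. Our weight is $\rho:=e^{-\phi}$, and it satisfies $\rho\le Ce^{-\gamma|x|}$. We call $f$ a \emph{Floquet function} if, for every $j$,
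\[
f(x+L_j\omega_j)=e^{-\gamma_jL_j}f(x)\quad\text{far out on the $j$-th arm}.
\]

\begin{lem}\label{L41}
For all large $k$ there is a real Floquet function $v\in C^\infty(\overline D)$, depending on $k$, with the following properties.
\begin{description}
\item[(a)] $v=\cO(\rho)$ and $\cL v=\cO(\rho/k)$.
\item[(b)] $v=u^e$ and $\nabla v=\nabla u^e$ on $\partial D$.
\item[(c)] Let $\ell>0$, and let $k\to\infty$ along a sequence, with discs $B(x_k,\ell/k)\subset D$. Then $v(x_k+y/k)/\rho(x_k)$ does not tend to zero uniformly for $|y|<\ell$.
\end{description}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{L41}]
The function $v$ will be a sum of a fixed number of terms $A\cos kS$. In each term $|\nabla S|^2=n_0$, the derivatives of $S$ are uniformly bounded, and $|\partial^\alpha A|\le C_\alpha\rho$. Such a sum satisfies (a), because
\[
\cL(A\cos kS)=k^{-2}(\Delta A)\cos kS-k^{-1}(2\nabla A\cdot\nabla S+A\Delta S)\sin kS.
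\]
No transport equation is needed.

\medskip\noindent{\bf Step 1} (Waves near the boundary). Let $d$ be the distance to $\partial D$ and $\nu$ the inner normal. On a given boundary curve we have $u^e=e^{-\eta\cdot x}\cos(k\theta\cdot x)$, where $\theta=\zeta(\eta)/k$. Since $|\theta|\to1$ and $\inf n_0>1$, the function
\[
b:=\bigl(n_0-(\theta\cdot\nu^\perp)^2\bigr)^{1/2}
\]
is bounded away from zero for large $k$. The Cauchy problems
\[
|\nabla S^\pm|^2=n_0,\qquad S^\pm=\theta\cdot x,\quad\partial_\nu S^\pm=\pm b\ \text{ on the curve}
\]
are therefore noncharacteristic. The vector $\theta$ ranges over a compact set, and far out the geometry is invariant under translations. So the method of characteristics gives solutions in a collar $d\le d_0$ of fixed width, with uniformly bounded derivatives. By uniqueness,
\[
S^\pm(x+s\omega_j)=S^\pm(x)+s\,\theta\cdot\omega_j\quad\text{far out on the $j$-th arm}.
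\]
Put $\beta=\theta\cdot\nu/b$ on the curve, and extend it constantly along the normals. On the curve we have $|\nabla S^+-\nabla S^-|=2b$ and $|\nabla S^++\nabla S^-|=2|\theta\cdot\nu^\perp|$. After decreasing $d_0$, the collars are disjoint, and in each of them
\begin{equation}\label{4.1}
|\nabla S^+-\nabla S^-|\ge c,\qquad|\nabla S^++\nabla S^-|+|\beta|\ge c.
\end{equation}
Let $\chi_0(d)$ be a smooth cut-off, equal to $1$ for $d\le d_0/2$ and to $0$ for $d\geq 3d_0/4$. In each collar set
\[
v_0:=\tfrac12\chi_0(d)\,e^{-\eta\cdot x}\bigl[(1+\beta)\cos kS^++(1-\beta)\cos kS^-\bigr],
\]
and set $v_0=0$ elsewhere. On the curve we have $S^+=S^-=\theta\cdot x$ and $\beta b=\theta\cdot\nu$. Hence $v_0$ has the same value and normal derivative there as $u^e$. By \eqref{3.1}, the quotient $e^{-\eta\cdot x}/\rho$ is bounded above and below in the collar. By \eqref{3.1} and \eqref{3.2}, $v_0$ is a Floquet function.

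\medskip\noindent{\bf Step 2} (Waves in the interior). We cover $\{d\ge d_0/2\}$ by finitely many patches $P_1,\dots,P_N\subset D$. On $P_i$ we construct $3^i$ solutions $S_{i,l}$ of $|\nabla S|^2=n_0$ whose gradients are pairwise non-parallel, uniformly on $P_i$ and in $k$.

For $j\le m$ let $P_j=W_j(R)$ with $R$ large. In the coordinates $s=x\cdot\omega_j$, $t=x\cdot\omega_j^\perp$ we use
\[
S=\tau s+\int_{h_j^-}^t\sqrt{n_0(t')-\tau^2}\,dt',\qquad \tau\in\frac{2\pi}{kL_j}\Z.
\]
Since $L_j\ge1$, we can take $3^j$ such values of $\tau$ within $2\pi/k$ of fixed distinct points of $(0,1)$.

The other patches are small discs. Near a point $x^0\in D$, and for $\tau\in[1/4,1/2]$, solve the eikonal equation with $S_\tau=\tau x_1$ and $\partial_2S_\tau>0$ on the line $x_2=x_2^0$. On a small closed disc around $x^0$ the functions $\partial_1S_\tau$, $\partial_2S_\tau$ and $\partial_\tau\partial_1S_\tau$ are positive for all these $\tau$. Different values of $\tau$ therefore give non-parallel gradients on this disc, and we may take as many values as we like. Finitely many such discs cover the remaining compact part of $\{d\ge d_0/2\}$.

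Choose smooth $\chi_i\ge0$, independent of $k$ and with closed support in $P_i$, such that $\sum_{i=1}^N\chi_i\ge1$ for $d\ge d_0/2$. For $j\le m$ we take $\chi_j$ independent of $s$ far out. Define
\begin{equation}\label{4.2}
v:=v_0+v_1,\qquad v_1:=\rho\sum_{i=1}^N\chi_i\sum_{l=1}^{3^i}\cos kS_{i,l}.
\end{equation}
This is a Floquet function satisfying (a). It satisfies (b) because $v_1$ vanishes near $\partial D$.

\medskip\noindent{\bf Step 3} (No cancellation). Take a sequence as in (c). By Taylor's formula, along a subsequence,
\begin{equation}\label{4.3}
\frac{v(x_k+y/k)}{\rho(x_k)}\longrightarrow\sum_la_l\cos(\xi_l\cdot y+\varphi_l).
\end{equation}
Here each term $A\cos kS$ of \eqref{4.2} contributes $a_l=\lim A(x_k)/\rho(x_k)$ and $\xi_l=\lim\nabla S(x_k)$, and we omit the terms with $a_l=0$. All the $\xi_l$ have the same positive length. The limit is analytic, so it suffices to show that it is not the zero function on $\R^2$.

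Suppose that $\lim\chi_i(x_k)\ne0$ for some $i\ge1$, and take the largest such $i$. This patch contributes $3^i$ pairwise non-parallel vectors $\xi_l$. The number of other terms is at most $2+3+\dots+3^{i-1}<3^i$. Hence one of these $3^i$ vectors is parallel to no other vector in \eqref{4.3}, and its term cannot be cancelled.

Otherwise $d(x_k)<d_0/2$ eventually. Then only the two waves of $v_0$ remain, with vectors $\xi^\pm$ and amplitudes $a(1\pm\beta)$, where $a>0$. They can cancel only if $\xi^+=\pm\xi^-$ and $|1+\beta|=|1-\beta|$, that is, $\beta=0$. This is excluded by \eqref{4.1}.
\end{proof}

\section{Existence}
In this section we turn $v$ into an exact solution. We cannot simply put $p=-\cL v/v$, because $v$ changes sign and may have degenerate zeros.

\begin{lem}\label{L51}
Let $v$ be a real Floquet function satisfying {\rm(a)--(c)} of Lemma \ref{L41}. For all large $k$ there are real $u,p\in C^\infty(\overline D)$ such that
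\[
(\cL+p)u=0,\qquad u-v=\cO(\rho/k),\qquad p=\cO(1/k).
\]
Moreover, $u$ satisfies {\rm(b)}, and $p$ is $L_j$-periodic far out on the $j$-th arm.
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Take $u$ and $p$ from Lemmas \ref{L41} and \ref{L51}, and extend $u$ by $u^e$ outside $D$. The extension is $C^1$ and piecewise smooth, so it solves $\Delta u+k^2nu=0$ in $\R^2$. We have $|u|+|\nabla_ku|\le Ce^{-\gamma|x|}$, and hence $u\in H^1(\R^2)$. By \eqref{3.5}, the $L^2$ norm of $u$ on a fixed disc in $\Omega_1$ is bounded below for large $k$. Normalizing $u$ finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C3}]
Condition (i) means that $\Theta_j<\pi$ for all $j$. Clearly (iii) implies (ii), and (ii) implies (i) by Theorem \ref{T2}. Assume (i). Apply Theorem \ref{T1} to any junction with these directions, with $n_0=1+\varepsilon/2$ and a wave number $k_1$ so large that $|p|<\varepsilon/2$. Then $u(kx/k_1)$ is a trapped mode at the wave number $k$ for the index $n(kx/k_1)$.
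\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{L51}]
{\bf Step 1} (The error at the boundary). Let $\chi$ be a smooth cut-off on $\R$, equal to $1$ near $0$, and put $\tilde d=kd\,\chi(kd)=\cO(1)$. Near $\partial D$ we have $|\nabla_k\tilde d|=1$. Define
\[
v':=v-\tfrac12\tilde d^{\,2}\cL v,\qquad v'':=v'-\tfrac16\tilde d^{\,2}\cL v'.
\]
Then $\cL v'=0$ on $\partial D$, so $\cL v'=\tilde d\,g$ near $\partial D$ with a smooth $g$. It follows that $\cL v''=\tilde d\,g-\cL(\tilde d^{\,3}g/6)$ vanishes to second order on $\partial D$. Moreover $v''$ is a Floquet function with the same Cauchy data as $v$, and $v''-v=\cO(\rho/k)$. Thus $v''$ again satisfies (a)--(c). Replacing $v$ by $v''$, we may assume that
\begin{equation}\label{5.1}
r:=\cL v\quad\text{satisfies}\quad r=0,\ \nabla r=0\ \text{ on }\partial D.
\end{equation}

\medskip\noindent{\bf Step 2} (Nearly degenerate zeros). Put
\[
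E:=\rho^{-2}\bigl(v^2+|\nabla_kv|^2\bigr)=\cO(1).
\]
This function is periodic far out on each arm. Since $\zeta\perp\eta$ and $|\zeta|\ge k$, we have $(u^e)^2+|\nabla_ku^e|^2\ge e^{-2\eta\cdot x}$. By (b), $E$ is bounded below on $\partial D$. As $|\nabla E|\le Ck$, there are $c_1,\ell>0$ such that
\begin{equation}\label{5.2}
E\ge c_1\ \text{ where }d\le2\ell/k,\qquad\text{and}\qquad \ell^2\sup n_0\le1.
\end{equation}
We claim that there is $\epsilon\in(0,c_1)$ such that, for all large $k$, every component of the open set $Z:=\{E<\epsilon\}$ has diameter at most $\ell/(2k)$.

If not, there are a sequence $k\to\infty$, numbers $\epsilon_k\to0$, and paths in $\{E<\epsilon_k\}$ which start at points $x_k$ and leave $B(x_k,\ell/(2k))$. By \eqref{5.2}, $B(x_k,2\ell/k)\subset D$. By (a), a subsequence of the functions $v(x_k+y/k)/\rho(x_k)$ converges in $C^\infty(B(0,2\ell))$ to a solution $V$ of $\Delta V+\mu V=0$, where $\mu=\lim n_0(x_k)$. By (c), $V\not\equiv0$. Because of the paths, $V$ and $\nabla V$ have a common zero on every circle $|y|=s$ with $0\le s\le\ell/2$. Now $V$ is analytic, and the lowest term of its Taylor series at $0$ is a nonzero homogeneous harmonic polynomial of some degree $q\ge2$. In two dimensions the gradient of such a polynomial has modulus $c|y|^{q-1}$. So $\nabla V\ne0$ in a punctured neighbourhood of $0$. This contradiction proves the claim, and we fix $\epsilon$ from now on.

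\medskip\noindent{\bf Step 3} (Removing the error near these zeros). For each component $K$ of $Z$ let $B_K$ be the disc of radius $\ell/k$ centred at the barycentre of $K$. By Step 2, $K\subset B_K$ and $\overline{B_K}\subset D$. Solve
\[
\cL w_K=r\ \text{ in }B_K,\qquad w_K=0\ \text{ on }\partial B_K.
\]
After dilation by $k$ this is a Dirichlet problem on a disc of radius $\ell$, and it is uniformly coercive by \eqref{5.2}. Elliptic estimates give $w_K=\cO(\rho/k)$ on $B_K$, uniformly in $K$.

Let $\psi\in C^\infty(\R)$ equal $1$ on $(-\infty,\epsilon/2]$ and $0$ on $[3\epsilon/4,\infty)$. Define $w=\psi(E)w_K$ on each $K$, and $w=0$ outside $Z$. Then $w$ is smooth on each of the open sets $Z$ and $\{E>3\epsilon/4\}$, which cover $\overline D$. Also $w=\cO(\rho/k)$, and $w=0$ near $\partial D$. Far out on the $j$-th arm, translation by $L_j\omega_j$ preserves $E$ and $n_0$, maps components to components, and multiplies $r$ by $e^{-\gamma_jL_j}$. By uniqueness of the $w_K$, $w$ is a Floquet function. Put
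\[
\tilde v:=v-w,\qquad\tilde r:=\cL\tilde v=\cO(\rho/k).
\]
Then $\tilde r=0$ on $\{E<\epsilon/2\}$, and $\tilde r=r$ near $\partial D$.

\medskip\noindent{\bf Step 4} (Division). For large $k$ we have $\tilde v^2+|\nabla_k\tilde v|^2\ge\epsilon\rho^2/8$ on $\{E>\epsilon/4\}$. Define
\[
a:=-\frac{\tilde r}{2(\tilde v^2+|\nabla_k\tilde v|^2)}\ \text{ on }\{E>\epsilon/4\},\qquad a:=0\ \text{ on }\{E<\epsilon/2\}.
\]
The two definitions agree on the overlap. Thus $a$ is smooth, $a=\cO(1/(k\rho))$, and
\begin{equation}\label{5.3}
\tilde r+2a|\nabla_k\tilde v|^2=-2a\tilde v^2\quad\text{on }\overline D.
\end{equation}
Set $u:=\tilde v+a\tilde v^2=\tilde v(1+a\tilde v)$. The product rule gives
\[
\cL u=\tilde r+2a|\nabla_k\tilde v|^2+\tilde v\bigl(\tilde v\,\cL a+4\nabla_ka\cdot\nabla_k\tilde v+2ak^{-2}\Delta\tilde v\bigr).
\]
By \eqref{5.3} this equals $\tilde v\,g$, where
\[
g:=\tilde v\,\cL a+4\nabla_ka\cdot\nabla_k\tilde v+2ak^{-2}\Delta\tilde v-2a\tilde v=\cO(1/k).
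\]
Since $a\tilde v=\cO(1/k)$, for large $k$ we may define
\[
p:=-\frac{g}{1+a\tilde v}=\cO(1/k).
\]
Then $(\cL+p)u=0$ and $u-v=\cO(\rho/k)$. By \eqref{5.1}, $a$ and $\nabla a$ vanish on $\partial D$, so $u$ satisfies (b). Far out on the $j$-th arm, translation by $L_j\omega_j$ multiplies $\tilde v$ by $e^{-\gamma_jL_j}$ and $a$ by $e^{\gamma_jL_j}$. Hence $g$ and $p$ are periodic there.
\end{proof}

\begin{rem}
For the index in Theorem \ref{T1}, the scattering problem loses existence as well as uniqueness, whatever radiation condition is imposed. Let $f\in L^2(\R^2)$ have compact support and satisfy $\int fu\,dx\neq0$. Green's formula and the exponential decay of $u$ and $\nabla u$ show that $\Delta w+k^2nw=f$ has no solution of polynomial growth. The limiting absorption principle fails too. Let $w_\epsilon\in H^2(\R^2)$ be the solution with $k+i\epsilon$ in place of $k$. By the spectral theorem in $L^2(n\,dx)$, the functions $((k+i\epsilon)^2-k^2)w_\epsilon$ converge to the projection of $f/n$ on the space of trapped modes, and this projection is not zero.
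\end{rem}

\section{Example in the half plane}
In this section we return to the setting of \cite{KL,Fu}, in which the waveguide $W=\R\times(0,h)$ lies along the Dirichlet boundary of the half plane $\R^2_+$. By odd reflection, Lemma \ref{L21} shows that a local perturbation of a periodic index in $W$ has no trapped mode. We show that one side branch changes this, whatever its direction.

Write $x^*=(x_1,-x_2)$, and let $\omega=(\cos\vartheta,\sin\vartheta)$ with $0<\vartheta<\pi$. Let $D=D^*$ be a junction with directions $(1,0),\omega,(-1,0),\omega^*$, which contains $\R\times(-h,h)$ and whose horizontal arms are the ends of this strip. Thus $D\cap\R^2_+$ is the waveguide $W$ with one branch attached.

\begin{thm}
Let $D$ be as above, and let $n_0$ in Theorem \ref{T1} be even in $x_2$. Then $p$ can be chosen even and $u$ odd in $x_2$. In particular, $u$ restricts to a nonzero, exponentially decaying solution of
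\[
\Delta u+k^2nu=0\ \text{ in }\R^2_+,\qquad u=0\ \text{ on }\R\times\{0\}.
\]
\end{thm}

\begin{proof}
Fix $a$ with $|\vartheta-\pi/2|<a<\pi/2$, and put
\begin{gather*}
\eta_1=\delta(\cos(\vartheta-a),\sin(\vartheta-a)),\qquad\eta_2=\delta(\cos(\vartheta+a),\sin(\vartheta+a)),\\
\eta_3=\eta_2^*,\qquad\eta_4=\eta_1^*.
\end{gather*}
Then \eqref{3.1} holds for a large fixed $\delta$. All the $\eta_j$ have the same length. As in Step 1 of the proof of Lemma \ref{L31}, we obtain \eqref{3.2} with $L_j\in[1,2]$ and $L_2=L_4$. We choose $\rho$ even and $d_0<h$. We define $u^e$ and $v_0$ as before for $x_2>0$, and by odd reflection for $x_2<0$. Instead of \eqref{4.2} we take the odd Floquet function
\[
v(x):=v_0(x)+v_1(x)-v_1(x^*).
\]
It satisfies (a) and (b) of Lemma \ref{L41}.

To check (c), let $i$ be the largest index for which $\chi_i(x_k)$ or $\chi_i(x_k^*)$ has a nonzero limit. If there is no such index, we use \eqref{4.1} as before. If both limits are nonzero, then $P_i$ meets its mirror image, so it is a disc or a horizontal arm. On these patches our phases satisfy $\partial_1S\,\partial_2S>0$, and reflection reverses this sign. In every case, therefore, $P_i$ and its mirror image contribute at least $3^i$ vectors to \eqref{4.3}, and all of these are pairwise non-parallel. The number of other terms is at most $2+2(3+\dots+3^{i-1})=3^i-1$. So one term is not cancelled, and (c) holds.

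Finally, every step in the proof of Lemma \ref{L51} commutes with the reflection and with the change of sign $v\mapsto-v$. Hence $u$ is odd and $p$ is even.
\end{proof}

\end{document}
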